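\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathcal{F}}}
\DeclareMathOperator{\E}{{\mathbb{E}}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[The distance from zeta to total disorder]{The exact distance from the Riemann zeta function to the total disorder process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the values of $\log\zeta$ at infinitely many heights on the
critical line with independent Gaussian variables. When consecutive
heights have ratio $Q$, the least possible asymptotic mean square error,
after normalization, is exactly $2-2\sqrt{1-1/Q}$. This identifies the
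finest scale on which the limit theorem of Hughes, Nikeghbali and Yor
holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be uniformly distributed on $[1,2]$, and for $T\geq100$ put
\[
Z(T)=\frac{\log\zeta(\tfrac12+\ii uT)}{\sqrt{\log\log T}} .
\]
Selberg's central limit theorem \cite{Selb} says that $Z(T)$ converges in
law to the standard complex Gaussian, of density $\pi^{-1}e^{-|z|^2}$.
Hughes, Nikeghbali and Yor \cite{HNY} considered the process
\[
L_\lambda(N,u)=\frac{\log\zeta(\tfrac12+\ii ue^{N^\lambda})}{\sqrt{\log N}}
=\sqrt\lambda\,Z\bigl(e^{N^\lambda}\bigr),\qquad\lambda>0 .
\]
They proved that its finite dimensional distributions converge, as
$N\to\infty$, to those of the total disorder process $(D_\lambda)$, for
which the $D_\lambda/\sqrt\lambda$ are independent standard complex
Gaussians.

All the $L_\lambda(N,u)$ are functions of the single number $u$, so one
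may ask how many of them can be disordered at once. By a \emph{coupling}
we mean a probability space carrying $u$ and a family of Gaussian
variables which are independent of each other, though not necessarily of
$u$. We write $\|\cdot\|$ for the $L^2$ norm, and set
\[
\Delta(Q)=\Bigl(2-2\sqrt{1-1/Q}\Bigr)^{1/2},\qquad 1\leq Q\leq\infty .
\]
This function decreases from $\sqrt2$ to $0$.

\begin{thm}\label{thm:main}
Fix $\lambda_0>0$ and let $N$ be large in terms of $\lambda_0$. Let
$\delta>0$, and let $\Lambda\subset[\lambda_0,\infty)$ be a finite or
infinite set such that $|N^\lambda-N^\mu|\geq\delta$ for distinct
$\lambda,\mu\in\Lambda$. Then there is a coupling of $u$ with
$(D_\lambda,\lambda\in\Lambda)$ for which
\begin{equation}\label{eq:main}
\sup_{\lambda\in\Lambda}\frac{\|L_\lambda(N,u)-D_\lambda\|}{\sqrt\lambda}
\leq\Delta(e^\delta)+O_{\lambda_0}\left(\sqrt{\frac{\log\log N}{\log N}}\right).
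\end{equation}
If the numbers $N^\lambda$, $\lambda\in\Lambda$, form an infinite
arithmetic progression of difference $\delta$, then for every coupling the
left hand side is at least $\Delta(e^\delta)$.
\end{thm}

For a fixed finite $\Lambda$ we can let $\delta\to\infty$, and we recover
the theorem of \cite{HNY}. In general, total disorder holds along the
whole half-line $[\lambda_0,\infty)$ on a grid of mesh
$\delta/(N^\lambda\log N)$ if and only if $\delta\to\infty$.

The upper bound comes from a result in which the heights may also form
clusters. The parameter $K$ measures the size of these clusters. From now
on, $G_1,G_2,\dots$ denote independent standard complex Gaussians.

\begin{thm}\label{thm:general}
Let $100\leq T_1<T_2<\cdots$ be a finite or infinite sequence with
$T_{j+1}-T_j\geq1$. Let $K\geq1$ and $Q_j\geq1$ be real numbers such that
\begin{equation}\label{eq:gap}
T_l/T_i\geq Q_j^{\,l-i-K}\qquad\text{whenever }\sqrt{T_j}\leq T_i<T_l\leq T_j^2 .
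\end{equation}
Then there is a coupling in which, for every $j$,
\[
\|Z(T_j)-G_j\|\leq\Delta(Q_j)+
O\left(\sqrt{\frac{\log(K\log\log T_j)}{\log\log T_j}}\right).
\]
The implied constant is absolute.
\end{thm}

Any $k$ heights satisfy \eqref{eq:gap} with $K=k$ and $Q_j$ as large as we
please. Hence any $(\log T)^{o(1)}$ heights above $T$, at mutual distance
at least $1$, are totally disordered as $T\to\infty$. No Diophantine
condition on their ratios is needed. For typical heights of the same
order of magnitude we can treat every value of $k$.

\begin{thm}\label{thm:random}
Let $k=k(T)$ satisfy $T^{1/k}\to Q\in[1,\infty]$ as $T\to\infty$. Choose
$T_1,\dots,T_k$ independently and uniformly in $[T,2T]$, and then regard
them as fixed. The quantity
\[
\inf_{\text{\rm couplings}}\ \max_{j\leq k}\|Z(T_j)-G_j\|
\]
converges in probability to $\Delta(Q)$. In particular it tends to zero if
and only if $k=o(\log T)$.
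\end{thm}

All these results are unconditional. Section~\ref{sect:remarks} contains
the lower bound and a discussion of earlier work.
Theorem~\ref{thm:general} is proved in Section~\ref{sect:proof}, and the
other two theorems in Section~\ref{sect:rest}.

\begin{rem}
One would expect $k=o(\log T)$ to suffice for \emph{every} choice of
heights in $[T,2T]$ at mutual distance at least $1$. We do not prove this:
for arbitrary heights we reach only $k=(\log T)^{o(1)}$. To go further,
our method would need moments of prime sums of such high order that the
resulting Dirichlet polynomials are longer than $T$.
\end{rem}

\section{Some remarks on the limits of total disorder}\label{sect:remarks}

\subsection{An entropy obstruction}

Apart from the prime number theorem, all that we use about $\zeta$ is the
following result \cite{Selb,Tsang}. It is a special case of
\cite[Theorem~5]{HNY}.

\begin{thm}[Selberg]\label{thm:Selberg}
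For $T\geq100$,
\[
\Bigl\|\log\zeta(\tfrac12+\ii uT)-\sum_{p\leq\sqrt T}p^{-1/2-\ii uT}\Bigr\|\ll1 .
\]
\end{thm}

We combine it with the mean value theorem of Montgomery and Vaughan
\cite{MV}: for any interval $I$,
\begin{equation}\label{eq:MV}
\int_I\Bigl|\sum_pc_pp^{-\ii t}\Bigr|^2\dd t=\sum_p|c_p|^2\bigl(|I|+O(p)\bigr).
\end{equation}
Together they give $\|Z(T)\|=1+O((\log\log T)^{-1/2})$. So a standard
complex Gaussian $G$ which is independent of $u$ satisfies, for every
$Q\geq1$,
\begin{equation}\label{eq:trivial}
\|Z(T)-G\|\leq\Delta(Q)+O\bigl(\sqrt{\log Q}+(\log\log T)^{-1/2}\bigr).
\end{equation}
We also recall Poincar\'e's inequality. If $[1,2]$ is cut into intervals
of length at most $1/W$, and $\tilde f$ is obtained by averaging a smooth
function $f$ over each of them, then
\begin{equation}\label{eq:Poincare}
\|f-\tilde f\|\leq\|f'\|/W .
\end{equation}

\begin{lem}\label{lem:lower}
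Let $100\leq T_1\leq\dots\leq T_k$ and $W=\lceil T_k\log T_k\rceil$. In
every coupling,
\[
\Bigl(\frac1k\sum_{j\leq k}\|Z(T_j)-G_j\|^2\Bigr)^{1/2}\geq\Delta(W^{1/k})
-O\biggl(\Bigl(\frac1k\sum_{j\leq k}\frac1{\log\log T_j}\Bigr)^{1/2}\biggr).
\]
\end{lem}

\begin{proof}
Let $U=\lfloor Wu\rfloor$, which has entropy $\log W$. By \eqref{eq:MV},
the derivative in $u$ of the prime sum in Theorem~\ref{thm:Selberg} has
norm $O(T\log T)$. Using \eqref{eq:Poincare} and normalizing, we obtain
functions $\tilde Z_j$ of $U$ with $\|\tilde Z_j\|=1$ and
$\|Z(T_j)-\tilde Z_j\|\ll(\log\log T_j)^{-1/2}$.

Put $\rho_j=\|\E[G_j\mid U]\|$, so that
$\|\tilde Z_j-G_j\|^2\geq2-2\rho_j$. Let $h$ denote differential entropy.
Gaussians maximize $h$ for a given variance, and therefore
\begin{align*}
k\log(\pi e)-\log W&\leq h(G_1,\dots,G_k\mid U)\\
&\leq\sum_jh\bigl(G_j-\E[G_j\mid U]\bigr)\leq\sum_j\log\bigl(\pi e(1-\rho_j^2)\bigr).
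\end{align*}
Thus $\prod_j(1-\rho_j^2)\geq1/W$, whence
$(k^{-1}\sum_j\rho_j)^2\leq k^{-1}\sum_j\rho_j^2\leq1-W^{-1/k}$. The
triangle inequality completes the proof.
\end{proof}

\begin{cor}\label{cor:ratio}
Let $(T_j)$ be an infinite sequence with $T_1\geq100$,
$T_{j+1}-T_j\geq1$ and $T_{j+1}/T_j\to Q\in[1,\infty]$. Then
\[
\min_{\text{\rm couplings}}\ \limsup_{j\to\infty}\|Z(T_j)-G_j\|=\Delta(Q).
\]
\end{cor}

\begin{proof}
For the lower bound let $k\to\infty$ in Lemma~\ref{lem:lower}, noting that
$W^{1/k}\to Q$. For the upper bound use Theorem~\ref{thm:general} with
$K=1$ and $Q_j=\inf\{T_{i+1}/T_i:T_i\geq\sqrt{T_j}\}$.
\end{proof}

For example, fix $\lambda$ and let $N$ run through the large integers. In
the sense of the corollary, the distance from the sequence
$(L_\lambda(N,u)/\sqrt\lambda)_N$ to an independent Gaussian sequence is
$0$ if $\lambda>1$, is $\Delta(e)=0.640\ldots$ if $\lambda=1$, and is
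$\sqrt2$ if $\lambda<1$.

\subsection{Earlier work}

After \cite{HNY}, Bourgade \cite{Bourgade} found the joint limit law of
$\log\zeta$ at mesoscopic translates of a random point. Quantitative
versions for translates were studied by Tudor \cite{Tudor}, Roberts
\cite{Roberts}, and Hsu and Wong \cite{HW}. In these papers the number of
coordinates is fixed.

For dilates, the difficulty lies in the near relations among the numbers
$T_j\log p$. In \cite{HNY} they are excluded by the enormous ratios
between the heights. For a fixed finite set of dilations, Pa\'nkowski
\cite{Pank} has controlled the exact relations by means of the six
exponentials theorem and its generalizations, and deduced joint
universality to the right of the critical line. We need to count
approximate relations, with polynomial dependence on their length.
Lemma~\ref{lem:two} below treats two heights. It is in the spirit of the
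six exponentials theorem, and is proved by the determinant method of
Bombieri and Pila \cite{BP}. We pass to many heights with the help of
Lemma~\ref{lem:graph}, a form of the sparse covers of Awerbuch and Peleg
\cite{AP}.

The function $\Delta$ is known in information theory as the cost of
transporting a Gaussian to itself under a constraint on the mutual
information; see Bai, Wu and \"Ozg\"ur \cite{BWO}. The entropy computation
in Lemma~\ref{lem:lower} is the usual one in that subject. The content of
our theorems is that $\zeta$ attains this bound. The proof adapts the soft
covering argument for random codes \cite{Wyner,HV}, with a second moment
truncated at every scale, as in multiplicative chaos \cite{Ber}. Coupling
a sequence block by block is a classical device \cite{BerPhi}.

\section{Proof of Theorem~\ref{thm:general}}\label{sect:proof}

We first show that a suitable prime sum has Gaussian moments to a very
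high order. Throughout, $m$ is an integer exceeding a large absolute
constant, and
\begin{equation}\label{eq:param}
n=m^7,\qquad\log T\geq n^{40},\qquad y=n^{10},\qquad y'=n^{-21}\log T,\qquad R=n^4 .
\end{equation}
Let $\phi$ be the convolution of $\I_{[y,y'-y]}$ with $2R$ copies of the
uniform probability density on $[0,y/(2R)]$. Then $0\leq\phi\leq1$, the
support of $\phi$ is $[y,y']$, we have $\phi=1$ on $[2y,y'-y]$, and
$|\phi^{(i)}|\leq(4R/y)^i$ for $i\leq R$. Define
\begin{gather*}
\sigma^2=\sum_p\frac{\phi(\log p)}p,\qquad
a_p=\frac1\sigma\sqrt{\frac{\phi(\log p)}p},\\
F(t)=\sum_pa_pp^{-\ii t},\qquad C(\tau)=\sum_pa_p^2p^{-\ii\tau}.
\end{gather*}
We have $\sigma^2=\log(y'/y)+O(1)=\log\log T+O(\log n)$,
$a_p\leq p^{-1/2}$ and $|C(\tau)|\leq C(0)=1$. The primes $p\leq T$ with
$\phi(\log p)\neq1$ have reciprocal sum $O(\log n)$. So
Theorem~\ref{thm:Selberg} and \eqref{eq:MV} give
\begin{equation}\label{eq:approx}
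\|Z(T')-F(uT')\|\ll\sqrt{\frac{\log n}{\log\log T}}\qquad(T\leq T'\leq T^2).
\end{equation}

Let $\gamma$ denote the standard complex Gaussian measure in any
dimension. A positive measure $\mu$ on $\C^k$, of mass $|\mu|\leq1$, will
be called \emph{nearly Gaussian} if
\[
\Bigl|\int\Pi\,\dd\mu-|\mu|\int\Pi\,\dd\gamma\Bigr|\leq e^{-n^3}
\]
for every monomial $\Pi$ of degree at most $n$ in the coordinates and
their conjugates. For $W\geq1$, let $\nu_W$ be the measure on $[1,2]^2$
with density $W(1-W|u-u'|)_+$. Its mass is at most $1$.

\begin{lem}\label{lem:moments}
Let $T_1,\dots,T_k\geq T$ be at mutual distance at least $1$, and let
$X(u)=(F(uT_j))_{j\leq k}$.
\begin{enumerate}
\item[(a)] The law of $X(u)$ is nearly Gaussian.
\item[(b)] Let $E\subset[1,2]^2$ be a Borel set which meets each line
$u'-u=h$ in at most $n$ intervals, and on which $|uT_i-u'T_j|\geq1$ for
all $i,j$. Then the image of $\nu_W|_E$ under
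$(u,u')\mapsto(X(u),X(u'))$ is nearly Gaussian.
\end{enumerate}
\end{lem}

The proof occupies the next two subsections.

\subsection{The off-diagonal terms}

The \emph{size} of a positive rational is the larger of its numerator and
denominator in lowest terms. If $r\neq1$ has size at most $H$, then
$|\log r|\geq1/H$.

\begin{lem}\label{lem:two}
Let $d$ be a sufficiently large integer, let $\log H\geq d^2$, and let
$t,t'$ be real with $|t|\geq H^{20d^3}$. Let $\mathcal R$ be the set of
pairs $(r,r')$ of positive rationals of size at most $H$ with
\[
|t\log r+t'\log r'|\leq H .
\]
Call a prime $p$ \emph{exceptional} for $(t,t')$ if $\ord_pr\neq0$ and
$\ord_pr'=0$ for some $(r,r')\in\mathcal R$. There are at most $H^{50/d}$
exceptional primes.
\end{lem}

\begin{proof}
Since $\mathcal R$ is closed under inversion, we may require $\ord_pr>0$.
Cover $[-\log H,\log H]^2$ by $O(H^{44/d}\log^2H)$ squares of side
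$\eta=H^{-22/d}$. Let $\Sigma$ be the set of pairs in $\mathcal R$ for
which $(\log r,\log r')$ lies in a given square. As
$H^{1/d}\geq e^{\sqrt{\log H}}$, it is enough to show that $\Sigma$ gives
rise to $O(d^3\log H)$ exceptional primes. This is clear if $|\Sigma|<d$,
so assume $|\Sigma|\geq d$.

Let $\Sigma^2$ be the set of coordinatewise products of two elements of
$\Sigma$. Take any points $(x_i,x_i')\in\Sigma^2$, $1\leq i\leq d^2$, and
consider
\[
\Theta=\det\bigl((x_i/x_1)^a(x_i'/x_1')^b\bigr),
\]
with columns indexed by $0\leq a,b<d$. We claim that $\Theta=0$. Each row
has a common denominator at most $H^{8d}$, so it suffices to prove
$|\Theta|<H^{-8d^3}$.

The vector $(\log(x_i/x_1),\log(x_i'/x_1'))$ has length at most $3\eta$,
and its scalar product with $(t,t')$ is at most $4H$ in modulus. It
therefore lies within $4H/|t|$ of $s_i(\alpha,\beta)$, where
$|s_i|\leq3\eta$ and $(\alpha,\beta)$ is a fixed unit vector orthogonal to
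$(t,t')$. By Taylor expansion of its entries, the entire function
\[
\Phi(z)=\det\bigl(e^{z(a\alpha+b\beta)s_i}\bigr)
\]
vanishes at $0$ to order at least $d^2(d^2-1)/2$. On the circle
$|z|=H^{21/d}$ the entries are bounded by $e$, so that
$|\Phi|\leq(d^2)!\,e^{d^2}\leq H^d$ there. Schwarz's lemma gives
\[
|\Phi(1)|\leq H^{d-21d(d^2-1)/2}\leq H^{-10d^3}.
\]
The entries of $\Theta$ and $\Phi(1)$ are bounded by $e$ and differ by
$O(dH/|t|)$. Hence $|\Theta-\Phi(1)|\ll d^3H^{d+1}/|t|$, and the claim
follows.

Thus the matrix $(x^ax'^b)$, with rows indexed by $(x,x')\in\Sigma^2$, has
rank less than $d^2$. After clearing denominators in each row, its entries
are integers at most $H^{4d}$. By Cramer's rule there is a non-zero
$\Psi\in\mathbb Z[x,x']$ vanishing on $\Sigma^2$, of degree less than $d$
in each variable, with coefficients at most $H^{5d^3}$ in modulus.
Dividing by a power of $x$, we may assume that $\Psi(0,x')$ has a non-zero
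coefficient $c$.

Fix $d$ distinct elements $(r_i,r_i')$ of $\Sigma$. The $r_i'$ are
distinct, because $r_i'=r_l'$ implies
$|\log(r_i/r_l)|\leq2H/|t|<H^{-2}$. Only $O(d^3\log H)$ primes divide $c$,
or the numerator or denominator of one of $r_i$, $r_i'$, $r_i'-r_l'$
($i\neq l$). Let $p$ be any other prime, and suppose that
$(r,r')\in\Sigma$ has $\ord_pr>0$ and $\ord_pr'=0$. Reducing
$\Psi(rr_i,r'r_i')=0$ modulo $p$, we find that $\Psi(0,x')$ has the $d$
distinct roots $r'r_i'$ modulo $p$. This is impossible, as it is non-zero
modulo $p$ and has degree less than $d$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\ell$ be a positive integer and $V\geq2$. In a graph with at most $V$
vertices, one can assign to each vertex $v$ at most
$2\ell\lceil3V^{1/\ell}\log V\rceil$ vertices at distance less than
$2\ell$ from $v$, called its \emph{centres}, so that adjacent vertices
always have a common centre.
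\end{lem}

\begin{proof}
Write $U(v,r)$ for the ball of radius $r$ about $v$. Take
$\lceil3V^{1/\ell}\log V\rceil$ independent uniform orderings of the
vertices. Let the centres of $v$ be the first elements of the balls
$U(v,r)$, $0\leq r<2\ell$, in these orderings.

Let $v,v'$ be adjacent. For some even $r\leq2\ell-2$ we have
$|U(v,r+2)|\leq V^{1/\ell}|U(v,r)|$. In each ordering, the first element
of $U(v,r+2)$ lies in $U(v,r)$ with probability at least $V^{-1/\ell}$.
When this happens it is a common centre, since
$U(v,r)\subset U(v',r+1)\subset U(v,r+2)$. So the construction fails with
probability at most $V^2\cdot V^{-3}<1$.
\end{proof}

We can now count near relations of any length. What matters in the next
lemma is that the largest variable does not appear under the square root.

\begin{lem}\label{lem:count}
Let $1\leq k\leq n$, let $P=P_1\geq P_i\geq1$ for all $i\leq k$, and
suppose $\log P\geq n^{10}$. Let $t_1,\dots,t_k$ be real numbers with
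$|t_i|\geq P^{n^{20}}$, and let $b\in\mathbb Z$. The number of $k$-tuples
of distinct primes $p_i\leq P_i$ with
$\lfloor\sum_it_i\log p_i\rfloor=b$ is at most
$P^{1/10}(P_2\cdots P_k)^{1/2}$.
\end{lem}

\begin{proof}
Put $\ell=n^3$, $d=n^5$ and $H=P^{4\ell}$. By Lemma~\ref{lem:two}, each
pair $(t_1,t_i)$ has at most $P^{200/n^2}$ exceptional primes.

Let $\mathcal V$ be the set of integers
$\lfloor\sum_it_i\log q_i\rfloor$, where each $q_i$ is $1$ or a prime at
most $P$. Then $|\mathcal V|\leq P^n$ and $0\in\mathcal V$, and we may
assume $b\in\mathcal V$. For each $i$, form a graph on $\mathcal V$ by
joining $v$ and $v'$ if
\begin{equation}\label{eq:edge1}
|v'-v-t_i\log p|<1
\end{equation}
for some prime $p\leq P$. For each $i\geq2$, form another by joining $v$
and $v'$ if
\begin{equation}\label{eq:edge2}
|v'-v-t_1\log p-t_i\log q|<1
\end{equation}
for some primes $p,q\leq P$. Apply Lemma~\ref{lem:graph} to each of these
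graphs. Join every vertex to each of its centres by a path of length less
than $2\ell$, and label each edge of the path with primes satisfying
\eqref{eq:edge1} or \eqref{eq:edge2}. Let $\mathcal B(v)$ consist of the
labels on all the paths starting from $v$, $0$ or $b$, together with the
exceptional primes of all the pairs $(t_1,t_i)$. Then
\[
|\mathcal B(v)|\leq\beta:=P^{201/n^2},\qquad
\mathcal B(0)=\mathcal B(b)\subset\mathcal B(v).
\]

We claim that $p\in\mathcal B(v)\cup\mathcal B(v')$ whenever
\eqref{eq:edge1} holds, or \eqref{eq:edge2} holds with $p\neq q$. Suppose
not. The edge $vv'$ and the two paths to a common centre form a closed
walk of length less than $4\ell$, in which $p$ occurs exactly once as a
label. Add up the inequalities along this walk. In the first case we get
$|t_i\log r|<4\ell$ with $r\neq1$ of size at most $H$, which is
impossible. In the second we get $|t_1\log r+t_i\log r'|<4\ell$, where
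$r,r'$ have size at most $H$, $\ord_pr=1$ and $\ord_pr'=0$. Then $p$ is
exceptional, and so lies in $\mathcal B(v)$. This proves the claim.

Given a tuple counted by the lemma, put
\[
w_a=\Bigl\lfloor\sum_{2\leq i\leq a}t_i\log p_i\Bigr\rfloor,\qquad
w_a'=\Bigl\lfloor\sum_{1\leq i\leq a}t_i\log p_i\Bigr\rfloor\qquad(1\leq a\leq k),
\]
so that $w_1=0$ and $w_k'=b$. The claim for $w_k,w_k'$ shows that
$p_1\in\mathcal B(w_k)$. Let $a$ be least with $p_1\in\mathcal B(w_a)$.
Then also $p_1\in\mathcal B(w_a')$. This is clear if $a=1$, and otherwise
it follows from the claim for $w_{a-1},w_a'$, which satisfy
\eqref{eq:edge2} with $i=a$, $p=p_1$ and $q=p_a$. Consider the walk
\[
0=w_1,\ w_2,\ \dots,\ w_a,\ w_a',\ w_{a+1}',\ \dots,\ w_k'=b .
\]
Its steps are of the form \eqref{eq:edge1}, with the primes
$p_2,\dots,p_a,p_1,p_{a+1},\dots,p_k$. Each prime lies in the set
$\mathcal B$ of at least one end of its step, and $p_1$ lies in the sets
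of both ends. Let $S$ be the set of $i\geq2$ for which $p_i$ lies in the
set of the initial end.

Fix $a$ and $S$. A vertex and a prime leave at most two choices for the
other end of a step. Building the walk forwards from $0$, we see that
there are at most $(2\beta)^k\prod_{i\geq2,\,i\notin S}P_i$ tuples.
Building it backwards from $b$, we see that there are at most
$(2\beta)^k\prod_{i\in S}P_i$. Take the geometric mean and sum over $a$
and $S$. The lemma follows, since $n(4\beta)^n\leq P^{1/10}$.
\end{proof}

\begin{lem}\label{lem:wick}
Let $k\leq n$, and let $\tau_i(u)=t_iu+h_i$ for $i\leq k$, where $t_i,h_i$
are real and $|t_i|\geq T$. For every interval $J\subset[1,2]$,
\[
\int_J\prod_{i\leq k}F(\tau_i(u))\,\dd u=
\sum\int_J\prod_{\{i,l\}}C\bigl(\tau_i(u)+\tau_l(u)\bigr)\,\dd u+O(e^{-n^9}),
\]
where the sum is over the partitions of $\{1,\dots,k\}$ into pairs
$\{i,l\}$.
\end{lem}

\begin{proof}
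Expand the product as a sum over $p_1,\dots,p_k$. Sort the terms by the
partition of the indices into classes on which $p_i$ is constant. There
are at most $n^n$ partitions.

Consider first a partition with at least one singleton. Fix the primes of
the other classes. Their total weight is at most $1$, since
$\sum_pa_p^j\leq1$ for $j\geq2$. What remains is bounded by
\[
\sum\ \min\Bigl(1,\frac2{|\theta+\sum_it_i\log p_i|}\Bigr)\prod_ip_i^{-1/2},
\]
where $\theta$ is fixed, $i$ runs over the singletons, and the $p_i$ are
distinct primes in $[e^y,e^{y'}]$. Split this into boxes
$P_i/2<p_i\leq P_i$, where the $P_i$ are powers of two, and let
$P=\max P_i$. By \eqref{eq:param} we have $\log P\geq n^{10}$ and
$P^{n^{20}}\leq T$. In a given box, the terms with
$|\theta+\sum t_i\log p_i|>P^n$ trivially contribute $O(2^nP^{-n/2})$.
Summing Lemma~\ref{lem:count} over $b$, we see that the others contribute
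$O(2^nP^{-2/5}n\log P)$. So the box contributes at most $P^{-1/3}$. There
are at most $(2\log P)^n\leq P^{1/12}$ boxes for each $P$, and the total
is $O(e^{-y/4})$.

A partition with no singleton, but with a class of three or more elements,
contributes at most $\sum_pa_p^3\leq e^{-y/2}$. For a partition into
pairs, dropping the condition that different pairs carry different primes
costs at most $n^2\sum_pa_p^4\leq n^2e^{-y}$, and gives the stated main
term.
\end{proof}

\subsection{The diagonal terms}

We need two estimates for $C$. By \eqref{eq:MV}, for any interval $I$,
\begin{equation}\label{eq:Cmean}
\frac1{|I|}\int_I|C(\tau)|^2\,\dd\tau\ll e^{-y}+\frac1{|I|}.
\end{equation}
Next let $|\tau|\geq1$. By the prime number theorem with its classical
error term, there is an absolute $c>0$ such that
\[
\sigma^2C(\tau)=\int\frac{\phi(v)}ve^{-\ii\tau v}\,\dd v+O\bigl(|\tau|e^{-cn^5}\bigr).
\]
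The $R$th derivative of $\phi(v)/v$ is bounded by $(5R/y)^R/v$. Integrating
by parts $R$ times, we find that the integral is $O(\sigma^2(5/n^6)^R)$.
Therefore
\begin{equation}\label{eq:Csmall}
|C(\tau)|\leq e^{-R}\qquad(1\leq|\tau|\leq e^R).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We begin with (b). Write $u'=u+h$, and note that $\overline{F(t)}=F(-t)$.
For each $h$, apply Lemma~\ref{lem:wick} to the given monomial on each of
the intervals in $u$, and then integrate over $h$. The error is
$O(ne^{-n^9})$.

A pairing which matches every factor with its own conjugate contributes
$\nu_W(E)$. The number of these pairings is the integral of the monomial
against $\gamma$. Any other pairing contains a factor $C(\tau)$ with
$\tau=Au+Bh$, where $A,B$ are constants and, by our hypotheses,
$|\tau|\geq1$ on $E$. The remaining factors are bounded by $1$. If
$|A|\geq e^R/3$ or $|B|/W\geq e^R/3$, we apply \eqref{eq:Cmean} in $u$ or
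in $h$ respectively, and obtain $\int|C(\tau)|\,\dd\nu_W\ll e^{-R/2}$.
Otherwise $|\tau|\leq e^R$ on the support of $\nu_W$, and
\eqref{eq:Csmall} applies on $E$. These pairings therefore contribute
$O(n^ne^{-R/2})$ in all, which proves (b).

Part (a) follows in the same way, with $J=[1,2]$ and without the variable
$h$.
\end{proof}

\subsection{From moments to a coupling}

For $0<r<1$ and $z,w\in\C^k$, let
\[
M_r(z,w)=(1-r^2)^{-k}\exp\Bigl(|w|^2-\frac{|w-rz|^2}{1-r^2}\Bigr)
=\prod_{j\leq k}M_r(z_j,w_j)
\]
be the Mehler kernel. If $\Gamma$ has law $\gamma$, then $M_r(z,\cdot)$ is
the density of $rz+\sqrt{1-r^2}\,\Gamma$ with respect to $\gamma$. Let
$H_\alpha$ be the orthonormal Hermite polynomials for $\gamma$ on
$\C^k=\mathbb R^{2k}$. We use the classical identities
\begin{gather}
M_r(z,w)=\sum_\alpha r^{|\alpha|}H_\alpha(z)H_\alpha(w),\notag\\
\int M_r(z,w)M_r(z',w)\,\dd\gamma(w)=M_{r^2}(z,z').\label{eq:semigroup}
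\end{gather}
In any dimension, let $\mathbb D$ be the set of points all of whose
coordinates have modulus at most $m^2$.

\begin{lem}\label{lem:mehler}
Let $k\leq m$ and $0<r\leq1-1/m$, and let $\mu$ be nearly Gaussian on
$\C^k\times\C^k$. Then
\[
\int_{\mathbb D}M_r(z,z')\,\dd\mu(z,z')\leq|\mu|+e^{-m^3}.
\]
\end{lem}

\begin{proof}
Markov's inequality for the moments of order $2q$, where $q=m^4$, gives
\begin{equation}\label{eq:tail}
\mu(\mathbb D^c)\leq2m(q!+1)q^{-q}\leq e^{-m^4/2}.
\end{equation}
Let $\Pi=\sum_{|\alpha|\leq n/4}r^{|\alpha|}H_\alpha(z)H_\alpha(z')$. Then
$\int\Pi\,\dd\gamma=1$ and
$\int\Pi^2\,\dd\gamma\leq(1-r^2)^{-2k}\leq m^{2m}$. Both $\Pi$ and $\Pi^2$
have degree at most $n$, and the moduli of their coefficients sum to at
most $n^{O(n)}$. Hence
\[
\int\Pi\,\dd\mu\leq|\mu|+e^{-n^2},\qquad\int\Pi^2\,\dd\mu\leq m^{2m}+1 .
\]
By \eqref{eq:tail} and the Cauchy--Schwarz inequality,
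$\int_{\mathbb D^c}|\Pi|\,\dd\mu\leq e^{-m^4/5}$. Finally,
$M_{\sqrt r}(z,z)\leq(1-r)^{-k}e^{|z|^2}$, so on $\mathbb D$ we have
\[
|M_r-\Pi|\leq r^{n/8}\bigl(M_{\sqrt r}(z,z)M_{\sqrt r}(z',z')\bigr)^{1/2}
\leq e^{-m^6/8}m^me^{m^5}\leq e^{-m^4}.
\]
These estimates together prove the lemma.
\end{proof}

Let $\omega$ be uniform on $[0,1]$ and independent of $u$. For a positive
integer $W$, the points of $\omega+W^{-1}\mathbb Z$ cut the line into
\emph{cells}. Let $\F_W$ be the $\sigma$-field generated by $\omega$ and
the cell containing $u$. The next lemma couples one block of heights with
Gaussians which are independent of $\F_W$.

\begin{lem}\label{lem:block}
Let $k\leq m$, $1<Q\leq m$, $W\geq m$ and $a=m^{7/8}$. Let
$T\leq T_1<\dots<T_k$ be at mutual distance at least $1$, and suppose that
\begin{equation}\label{eq:headstart}
T_s\geq WQ^se^{2a}\qquad(1\leq s\leq k).
\end{equation}
Then, on an extension of the probability space, there is a vector
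$G=(G_1,\dots,G_k)$ of law $\gamma$, independent of $\F_W$, such that
\[
\|F(uT_j)-G_j\|\leq\Delta(Q)+O(m^{-1/16})\qquad(1\leq j\leq k).
\]
\end{lem}

\begin{proof}
Let $X=X(u)$ be as in Lemma~\ref{lem:moments}, let $\Gamma$ have law
$\gamma$ and be independent of $(u,\omega)$, and put
\[
\rho=\sqrt{1-1/Q},\qquad Y=\rho X+Q^{-1/2}\Gamma .
\]
Then $\|X_j-Y_j\|^2=\Delta(Q)^2+O(e^{-n^3})$. We will show that the
conditional law of $Y$ given $\F_W$ is close to $\gamma$ in total
variation.

\smallskip\noindent\emph{Truncation.}
Put $A_0=1$ and $A_s=Q^se^a$ for $s\geq1$. Let $\mathcal A$ be the set of
$(z,w)$ such that $z\in\mathbb D$ and
$\prod_{j\leq s}M_\rho(z_j,w_j)\leq A_s$ for all $s\leq k$. We have
\begin{equation}\label{eq:info}
\log M_\rho(X_j,Y_j)=\log Q+|Y_j|^2-|\Gamma_j|^2 .
\end{equation}
If $X$ had law $\gamma$, the variables $|Y_j|^2-|\Gamma_j|^2$ would be
independent and centred, and each of their partial sums would have fourth
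moment $O(m^2)$. That moment is the expectation of a polynomial in
$X,\overline X$ of degree at most $8$, the moduli of whose coefficients
sum to $O(m^4)$. So the same bound holds for our $X$, by
Lemma~\ref{lem:moments}(a). Markov's inequality and \eqref{eq:tail} now
give
\begin{equation}\label{eq:first}
\Prob\{(X,Y)\notin\mathcal A\}\ll m^3a^{-4}+e^{-m^4/2}\ll m^{-1/2}.
\end{equation}

\smallskip\noindent\emph{The second moment.}
Put $f(u,w)=M_\rho(X(u),w)\I_{\mathcal A}(X(u),w)$. Given $(u,u')$, let $s$
be the largest index $j$ such that $|u'T_j-uT_i|<1$ for some $i\leq k$,
with $s=0$ if there is none. This divides $[1,2]^2$ into sets
$E_0,\dots,E_k$. Each meets any line $u'-u=h$ in $O(m^2)$ intervals. For
$s\geq1$, \eqref{eq:headstart} gives
\[
\nu_W(E_s)\leq2kW/T_s\leq2me^{-a}/A_s .
\]
On $E_s$, bound the product of the first $s$ factors of $f(u',w)$ by
$A_s$. By \eqref{eq:semigroup},
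\[
\int f(u,w)f(u',w)\,\dd\gamma(w)\leq
A_s\I_{\mathbb D}(X(u),X(u'))\prod_{j>s}M_{\rho^2}(X_j(u),X_j(u')).
\]
Lemma~\ref{lem:moments}(b) applies to the set $E_s$ and the heights $T_j$
with $j>s$. Hence, by Lemma~\ref{lem:mehler},
\begin{equation}\label{eq:second}
\iint f(u,w)f(u',w)\,\dd\gamma\,\dd\nu_W\leq
\sum_{s=0}^kA_s\bigl(\nu_W(E_s)+e^{-m^3}\bigr)\leq1+O(1/m).
\end{equation}

\smallskip\noindent\emph{The coupling.}
Almost surely $W+1$ cells $I$ meet $[1,2]$. For each of them put
$f_I(w)=W\int_{I\cap[1,2]}f(u,w)\,\dd u$. Two points $u,u'$ lie in the
same cell with probability $(1-W|u-u'|)_+$. So the left hand side of
\eqref{eq:second} equals $\E W^{-1}\sum_I\int f_I^2\,\dd\gamma$, while
$W^{-1}\sum_I\int f_I\,\dd\gamma=\Prob\{(X,Y)\in\mathcal A\}$. From
\eqref{eq:first} and \eqref{eq:second} we get
\begin{equation}\label{eq:variance}
\E\frac1W\sum_I\int(f_I-1)^2\,\dd\gamma\ll m^{-1/2}.
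\end{equation}
Let $g$ be the conditional density of $Y$ given $\F_W$, with respect to
$\gamma$. If $u$ lies in a cell $I\subset[1,2]$, then $g\geq f_I$, and so
$\int(1-g)_+\,\dd\gamma\leq\int|1-f_I|\,\dd\gamma$. The two other cells
have total probability $1/W$. Thus
$\E\int(1-g)_+\,\dd\gamma\ll m^{-1/4}$.

Set $G=Y$ with probability $\min(1,1/g(Y))$, and otherwise draw $G$ from
the probability measure proportional to $(1-g)_+\,\dd\gamma$. The
conditional law of $G$ given $\F_W$ is then $\gamma$, and
$\Prob\{G\neq Y\}\ll m^{-1/4}$. Since $G_j$ and $Y_j$ have bounded fourth
moments, $\|G_j-Y_j\|\ll m^{-1/16}$.
\end{proof}

\subsection{Joining the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $B(x)=K\log x$, $x_j=\log T_j$ and
$\varepsilon_j^2=\log B(x_j)/\log x_j$. We must obtain the bound
$\Delta(Q_j)+O(\varepsilon_j)$.

Fix a large absolute constant $x_*$, and let $\xi_0$ be the least
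$x\geq x_*$ with $x\geq B(x)^{10^4}$. This inequality then holds for all
$x\geq\xi_0$. If $x_j<2\xi_0$ then $\varepsilon_j\gg1$, and every coupling
gives the required bound at $j$.

Define $B_b=B(\xi_b)$ and $\xi_{b+1}=\xi_b+B_b^{22}$ for $b\geq0$. Note
that $\xi_{b+2}\leq\xi_b+3B_b^{22}\leq2\xi_b$. Choose cut points $c_b$
uniformly in $[\xi_b,\xi_{b+1}]$, independently of each other and of
$(u,\omega)$. The $b$th \emph{block} is the set of $j$ with
\[
c_b+4B_b^{21}\leq x_j\leq c_{b+1}-4B_b^{21}.
\]
An index with $x_j\geq2\xi_0$ lies in no block with probability
$O(1/B(x_j))=O(\varepsilon_j^2)$. Let $W_b$ be the power of two in
$(e^{c_b}/2,e^{c_b}]$. We now condition on the cut points. The
$\sigma$-fields $\F_{W_b}$ increase with $b$.

Consider a non-empty block $b$. Take $T=e^{\xi_b}$ and
$m=\lceil B_b^{24}\rceil$, so that \eqref{eq:param} holds. Let $Q$ be the
smaller of $m$ and the largest $Q_j$ in the block. All the heights of the
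block lie in $[T,T^2]$. So \eqref{eq:gap} gives
$T_l/T_i\geq Q^{l-i-K}$ for all $i\leq l$ in the block. Also
$\Delta(Q)\leq\Delta(Q_j)+O(m^{-1/2})$ for each $j$ in the block.

If $\log Q<1/B_b$, we discard the block. By \eqref{eq:trivial}, Gaussians
independent of $u$ give the required bound at its indices. Otherwise the
block has at most $K+1+3B_b^{23}\leq m$ elements, and its $s$th height is
at least
\[
W_b\exp(4B_b^{21})\,Q^{s-1-K}\geq W_bQ^s\exp(2m^{7/8}).
\]
Lemma~\ref{lem:block} therefore provides a Gaussian vector $G^{(b)}$,
indexed by the block and independent of $\F_{W_b}$.

Now resample each $G^{(b)}$ from its conditional law given
$\F_{W_{b+1}}$, doing this independently for different $b$, given
$(u,\omega)$. For $j$ in block $b$, let $X_j=F(uT_j)$ and
$\tilde X_j=\E[X_j\mid\F_{W_{b+1}}]$. The resampling does not change
$\|\tilde X_j-G_j\|$. Moreover, by \eqref{eq:MV} and \eqref{eq:Poincare},
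\[
\|X_j-\tilde X_j\|\ll\frac{T_j\log T}{W_{b+1}}\ll\xi_b\exp(-4B_b^{21})\ll\frac1{B_b}.
\]
With \eqref{eq:approx}, this shows that
$\|Z(T_j)-G_j\|\leq\Delta(Q_j)+O(\varepsilon_j)$ after resampling.

We check that the resampled vectors are independent. Take bounded
measurable functions $g_b$ for finitely many of the blocks, and let
$\psi_b=\E[g_b(G^{(b)})\mid\F_{W_{b+1}}]$. Then
$\E\prod_bg_b(G^{(b)})=\E\prod_b\psi_b$. We have
$\E[\psi_b\mid\F_{W_b}]=\int g_b\,\dd\gamma$, and $\psi_{b'}$ is
$\F_{W_b}$-measurable for $b'<b$. Removing the factors one at a time,
starting from the last, gives $\prod_b\int g_b\,\dd\gamma$.

Give fresh independent Gaussians to all the remaining indices; for these
$\|Z(T_j)-G_j\|\ll1$. For each choice of the cut points, $u$ is uniform
and the $G_j$ are independent standard complex Gaussians. The same is
therefore true after averaging over the cut points. (The construction for
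block $b$ depends on them only through the block, $W_b$ and $W_{b+1}$, so
it is measurable.) For $x_j\geq2\xi_0$ we obtain
\[
\|Z(T_j)-G_j\|^2\leq\bigl(\Delta(Q_j)+O(\varepsilon_j)\bigr)^2+O(\varepsilon_j^2),
\]
as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:random}}\label{sect:rest}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_1<T_2<\cdots$ be the numbers $e^{N^\lambda}$, $\lambda\in\Lambda$.
Then $\log\log T_j\geq\lambda_0\log N$. If $\delta<1/\log N$, then
\eqref{eq:main} follows from \eqref{eq:trivial}. Otherwise
$T_{j+1}-T_j\geq\delta T_1\geq1$, and \eqref{eq:main} follows from
Theorem~\ref{thm:general} with $K=1$ and $Q_j=e^\delta$. If
$T_j=T_1e^{(j-1)\delta}$ for all $j\geq1$, letting $k\to\infty$ in
Lemma~\ref{lem:lower} gives the lower bound $\Delta(e^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Lemma~\ref{lem:lower} gives the lower bound $\Delta(Q)-o(1)$ for every
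choice of heights. If $Q=1$, the upper bound follows from
\eqref{eq:trivial}. Otherwise fix $1<Q'<Q$, and fix $\eta>0$ such that
$Q'^k\leq T^{1-2\eta}$ for large $T$. In particular $k\ll\log T$. Take
$m=\lceil\log\log T\rceil$. Define $X$, $Y$, $\rho$ and $f$ as in the
proof of Lemma~\ref{lem:block}, with $Q'$ in place of $Q$ and with
\[
\mathcal A=\{(z,w):z\in\mathbb D,\ M_\rho(z,w)\leq T^{1-\eta}\}.
\]

We first fix $u$ and average over the heights. The $X_j(u)$ are then
independent. Each is nearly Gaussian, by Lemma~\ref{lem:moments}(a) applied
to the height $uT$ and the uniform variable $T_j/T$. By \eqref{eq:tail},
\eqref{eq:info} and Chebyshev's inequality,
$\Prob\{(X,Y)\in\mathcal A\}\to1$ uniformly in $u$.

In the same way, if $|u-u'|\geq1/T$ then the pairs $(X_j(u),X_j(u'))$ are
independent, and each is nearly Gaussian on $\C^2$. By
\eqref{eq:semigroup} and Lemma~\ref{lem:mehler} for each pair, the mean of
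$\int f(u,w)f(u',w)\,\dd\gamma(w)$ is at most $(1+e^{-m^3})^k=1+o(1)$. The
remaining points $(u,u')$ have measure at most $2/T$, and there the
integral is at most $T^{1-\eta}$. It follows that
\[
\int\Bigl(\int_1^2f(u,w)\,\dd u-1\Bigr)^2\dd\gamma(w)
\]
tends to zero in mean over the heights, and so in probability.

Now fix heights for which this quantity is $o(1)$. Argue as after
\eqref{eq:variance}, with the single cell $[1,2]$, using
Lemma~\ref{lem:moments}(a) for one height at a time to control the second
and fourth moments of $X_j$. We obtain a coupling with
$\max_j\|X_j-G_j\|\leq\Delta(Q')+o(1)$. Finally, apply \eqref{eq:approx}
and let $Q'\to Q$.
\end{proof}

\end{document}
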